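# A gradient-flow proof of Gelander's theorem on non-compact arithmetic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelander proved that a non-compact arithmetic locally symmetric manifold is homotopy equivalent to a simplicial complex of bounded degree whose size is linear in the volume. We give a short proof. It uses the gradient flow of one explicit function and the nerve of a family of round balls. It needs no Margulis lemma, no parabolic subgroups or Tits boundary, and no analysis of the boundary of the thick part.

## 1. Introduction

Let $S$ be a symmetric space of non-compact type without Euclidean factors, and let $G=\operatorname{Isom}(S)$.

**Theorem** (Gelander [G1, Theorem 2.1]). *There are constants $\alpha,\beta$, depending only on $S$, with the following property. If $\Gamma<G$ is a torsion-free arithmetic lattice and $M=\Gamma\backslash S$ is non-compact, then $M$ is homotopy equivalent to a simplicial complex with at most $\alpha\operatorname{vol}(M)$ vertices, all of degree at most $\beta$.*

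**Scope.** Sections 2 and 3 give a complete proof, from textbook facts only, when no irreducible factor of $\Gamma$ is cocompact. This includes every irreducible $\Gamma$, and it is everything that Gelander's argument covers. Indeed, Lemma 2.5 of [G1], applied to a product with a cocompact factor, would imply Margulis's open conjecture on short geodesics. The published version [G2, Conjecture 1.3 and Theorem 1.5(1)] concerns irreducible manifolds.

The wording above also allows reducible lattices with cocompact factors. Section 4 extends our proof to these, quoting two estimates for the cocompact factors from [FHR]. Nothing before Section 4 depends on those estimates.

**Previous work.** The only proof I know of the non-compact case is Gelander's [G1, G2]. Bader, Gelander and Sauer [BGS] and Senska [Se] developed the method in negative curvature and for visibility manifolds.

For compact arithmetic manifolds, Gelander and Vollrath [GV] gave a short proof of an almost linear bound. The linear bound was proved by Frączyk [F] in dimension 3, and by Frączyk, Hurtado and Raimbault [FHR] in general. These three papers all refer to [G2] for the non-compact case.

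**What is new.** The contribution is the proof. We keep Gelander's outline, which is to retract to a thick part and take a nerve, and we replace each of his three technical steps.

| Step | In [G1] | Here |
|---|---|---|
| Short elements | Zassenhaus neighbourhoods, Kazhdan–Margulis, Lie's theorem, Zariski closures | A long product of integer matrices of norm less than 1 is zero (Lemma 1) |
| Retraction | Two successive flows of patched vector fields, with directions found in the Tits boundary | One gradient flow, controlled by pairing the gradient with a diagonal matrix (Lemma 3) |
| Good cover | Balls truncated by the thick part, requiring boundary curvature bounds, Hausdorff distance estimates and Chebyshev centres | Whole balls, whose union is preserved by the same flow by Taylor's formula (Lemma 4) |

When there is no cocompact factor, the proof also gives the explicit degree bound $\beta=9^{\dim S}$.

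**Borrowed ideas.** Lengthening all short elements at once goes back to Kazhdan and Margulis [KM]. Sums over short elements were used as Morse functions in [BaGS] and [G3]. Formula (2) below is the moment map formula of Kempf and Ness [KN]. Deducing a retraction from a gradient inequality is Łojasiewicz's argument; see [Le]. Replacing a set by a union of whole balls is familiar from [NSW], and related arguments occur in [BGS, Se]. The pigeonhole step in Lemma 5 comes from the usual proof of the Margulis lemma.

## 2. Notation and standard facts

Let $V$ be the Lie algebra of $G$, and put $n=\dim V$ and $D=\dim S$. The adjoint representation is faithful, so we regard $G$ as a subgroup of $\operatorname{GL}(V)$. Its Lie algebra is then $\mathfrak g=\operatorname{ad}V\subset\operatorname{End}(V)$, the algebra of all derivations of $V$.

A point $x\in S$ determines a Cartan involution $\theta_x$ and an inner product $-\operatorname{Kill}(\cdot,\theta_x\cdot)$ on $V$. Write $A^*$ for the adjoint of $A\in\operatorname{End}(V)$ with respect to this inner product, and put
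$$\langle A,B\rangle_x=\operatorname{tr}(AB^*),\qquad \|A\|_x=\langle A,A\rangle_x^{1/2}.$$
We use the following facts [He].

* We have $\|AB\|_x\le\|A\|_x\|B\|_x$, and $\|gAg^{-1}\|_{gx}=\|A\|_x$ for $g\in G$.
* The algebra $\mathfrak g$ is stable under $*$. The tangent space $T_xS$ is the space of self-adjoint $H\in\mathfrak g$, and the geodesic with initial velocity $H$ is $t\mapsto e^{tH}x$.
* After rescaling the irreducible factors of $S$, the Riemannian metric is $\langle\cdot,\cdot\rangle_x$.

We use this metric. It is $G$-invariant, and the rescaling multiplies all volumes by a constant depending only on $S$.

Arithmeticity enters through the following well-known fact (compare [Mo, Corollary 5.3.2]). We recall its proof.

**Fact.** *An arithmetic lattice $\Gamma<G$ with no cocompact factor preserves a lattice $\Lambda\cong\mathbb Z^n$ in $V$.*

*Proof.* By definition, $\Gamma$ is commensurable with the image of the integer points of a semisimple $\mathbb Q$-group $\mathbf H$ under an epimorphism $\mathbf H(\mathbb R)^\circ\to G^\circ$ with compact kernel. Discard the $\mathbb Q$-simple factors of $\mathbf H$ whose real points are compact. By hypothesis and Godement's criterion, the remaining ones are $\mathbb Q$-isotropic, so their real points have no compact factors. Thus $V=\operatorname{Lie}\mathbf H(\mathbb R)$. This gives the Lie algebra $V$ a rational form $V_{\mathbb Q}$, and some normal finite-index subgroup $\Gamma'$ of $\Gamma$ preserves a lattice $\Lambda'\subset V_{\mathbb Q}$.

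Let $E$ be the $\mathbb Q$-span of $\Gamma'$ in $\operatorname{End}(V_{\mathbb Q})$. By Borel density, its real span contains $G^\circ$, and hence $\mathfrak g$. Therefore $V_{\mathbb Q}=\{v\in V:\operatorname{ad}v\in E\}$. Since $\Gamma$ normalizes $E$, it preserves $V_{\mathbb Q}$. Take $\Lambda=\sum_{\gamma\in\Gamma/\Gamma'}\gamma\Lambda'$. ∎

## 3. The proof

Let $\Gamma<G$ preserve a lattice $\Lambda\subset V$. In Lemmas 1–5, $\Gamma$ may have torsion. Put
$$R=\{A\in\operatorname{End}(V):A\Lambda\subset\Lambda\}\cong M_n(\mathbb Z),\qquad L=R\cap\mathfrak g .$$
Both sets are discrete and invariant under conjugation by $\Gamma$. Call $A\in R$ *short at $x$* if $\|A\|_x<1$. Our thick part is
$$W=\{x\in S:\text{ no nonzero element of }L\text{ is short at }x\}.$$

**Lemma 1.** *For each $x\in S$, there is an $x$-orthonormal basis of $V$ in which all elements of $R$ that are short at $x$ are strictly upper triangular.*

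*Proof.* There are finitely many short elements, so their norms are at most some $q<1$. A product of $k$ of them lies in $R$ and has norm at most $q^k$. It is therefore zero once $k$ is large.

Let $V_j$ be the span of the images of all products of $j$ short elements. Then $V=V_0\supset V_1\supset\dots\supset V_k=0$, and every short element maps $V_j$ into $V_{j+1}$. Take an orthonormal basis adapted to this flag. ∎

For $0\ne X\in\mathfrak g$, let $h_X(x)=-\log\|X\|_x$.

**Lemma 2.** *Along every unit-speed geodesic,*
$$|h_X'|\le\sqrt2,\qquad h_X''\ge-4. \tag{1}$$
*Moreover,*
$$\nabla h_X(x)=[X,X^*]/\|X\|_x^2. \tag{2}$$

*Proof.* Let $H\in T_xS$ be a unit vector, and write $H=\operatorname{diag}(a_1,\dots,a_n)$ in an orthonormal basis. Then
$$h_X(e^{tH}x)=-\log\|e^{-tH}Xe^{tH}\|_x=-\tfrac12\log\sum_{i,j}X_{ij}^2\,e^{-2t(a_i-a_j)}.$$
Give each pair $(i,j)$ a probability proportional to its term in the sum. The first derivative in $t$ is the mean of $a_i-a_j$, and the second is $-2$ times its variance. Since $|a_i-a_j|\le\sqrt2$, we get (1).

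At $t=0$ the mean equals
$$\langle[H,X],X\rangle_x/\|X\|_x^2=\langle H,[X,X^*]\rangle_x/\|X\|_x^2.$$
As $[X,X^*]$ is a self-adjoint element of $\mathfrak g$, this proves (2). ∎

Now define
$$w_X=\max(h_X,0),\qquad F=\tfrac12\sum_{X\in L\setminus\{0\}}w_X^2,\qquad u=\sqrt{2F},\qquad c=n^{-2}.$$
The sum is locally finite by (1). Hence $F$ is $C^1$, and its gradient $\nabla F=\sum w_X\nabla h_X$ is locally Lipschitz. The function $F$ is $\Gamma$-invariant, and its zero set is $W$. Let $\varphi_t$ be the flow of $-\nabla F$.

**Lemma 3.** *The flow exists for all $t\ge0$ and extends to a $\Gamma$-equivariant deformation retraction $(\varphi_t)_{t\in[0,\infty]}$ of $S$ onto $W$. Moreover, $u(x)\ge c\,d(x,W)$ for all $x\in S$.*

*Proof.* Fix $x$, and let $T=\operatorname{diag}(n,n-1,\dots,1)$ in the basis of Lemma 1. The matrix $T$ need not lie in $\mathfrak g$. If $w_X(x)>0$, then $X$ is strictly upper triangular, so (2) gives
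$$\langle T,\nabla h_X\rangle_x=\frac{\langle[T,X],X\rangle_x}{\|X\|_x^2}=\frac{\sum_{i<j}(j-i)X_{ij}^2}{\sum_{i<j}X_{ij}^2}\ge1 .$$
Hence $\langle T,\nabla F\rangle_x\ge\sum w_X\ge u$. Since $\|T\|_x\le n^2$, the Cauchy–Schwarz inequality in $\operatorname{End}(V)$ yields
$$\|\nabla F\|\ge c\,u. \tag{3}$$

Points of $W$ are stationary. Along any other trajectory $x_t=\varphi_t(x)$ we have $u>0$, and by (3),
$$-\dot u=\|\nabla F\|^2/u\ \ge\ c\,\|\dot x_t\|\ \ge\ c^2u .$$
Thus $u(x_t)\le e^{-c^2t}u(x)$, and the part of the trajectory after time $t$ has length at most $u(x_t)/c$. As $S$ is complete, the trajectory exists for all $t\ge0$ and converges to a point $\varphi_\infty(x)\in W$, with
$$d(\varphi_t(x),\varphi_\infty(x))\le c^{-1}e^{-c^2t}u(x).$$
The convergence is locally uniform in $x$, so $\varphi$ is continuous on $[0,\infty]\times S$. Setting $t=0$ gives the last assertion. ∎

The next lemma says that, close to $W$, the flow moves towards every point of $W$ that is roughly a nearest one. Put $\ell_0=2^{-n-2}c$.

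**Lemma 4.** *Let $p\in W$, $x\in S$ and $\ell=d(x,p)$. Suppose that $0<\ell<\ell_0$ and $d(x,W)\ge\ell/2$. Then the derivative of $d(\cdot,p)$ along $-\nabla F$ at $x$ is negative.*

*Proof.* By (1), an element of $L$ that is short at $x$ has norm less than $2$ at $p$. If two such elements $X,Y$ are congruent modulo $4L$, then $(X-Y)/4\in L$ is short at $p$, so $X=Y$. There are therefore at most $|L/4L|\le4^n$ of them. By Cauchy–Schwarz,
$$\sum w_X(x)\le2^nu(x).$$

Let $\xi$ be the unit vector at $x$ pointing to $p$. The derivative in question is $\langle\nabla F,\xi\rangle$. For $0\neq X\in L$, Taylor's formula and (1) give
$$0\ \ge\ h_X(p)\ \ge\ h_X(x)+\ell\langle\nabla h_X,\xi\rangle-2\ell^2 .$$
Multiply by $w_X(x)$ and sum over $X$. Writing $u=u(x)$, we get
$$\ell\langle\nabla F,\xi\rangle\ \le\ 2\ell^2\sum w_X(x)-u^2\ \le\ u\,(2^{n+1}\ell^2-u).$$
The right side is negative, because Lemma 3 gives $u\ge c\ell/2>2^{n+1}\ell^2$. ∎

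**Lemma 5.** *There is an integer $m=m(S)$ with the following property. If $x\in W$, $\gamma\in\Gamma$ and $d(x,\gamma x)\le1/m$, then $\gamma^j=1$ for some $1\le j\le m$.*

*Proof.* Cover the compact set $\{g\in G:d(x,gx)\le1\}$ by finitely many sets, say $m$, such that
$$\|g_1^{-1}g_2-1\|_x<\frac1{2\cdot n!}$$
whenever $g_1,g_2$ lie in the same set. By homogeneity, one $m$ works for all $x$. Two of $1,\gamma,\dots,\gamma^m$ lie in the same set. So for some $1\le j\le m$, the matrix $A=\gamma^j-1\in R$ has norm less than $1/(2\cdot n!)$.

By Lemma 1, $A^n=0$. Hence
$$X=n!\,\log(\gamma^j)=n!\sum_{k=1}^{n-1}\frac{(-1)^{k-1}}kA^k$$
lies in $R$. The logarithm of a unipotent automorphism is a derivation, so $X\in L$. Also $\|X\|_x\le2\cdot n!\,\|A\|_x<1$. Since $x\in W$, we have $X=0$, and so $\gamma^j=1$. ∎

### Proof of the Theorem when there is no cocompact factor

By the Fact, Lemmas 1–5 apply. Since $\Gamma$ is torsion-free, Lemma 5 gives
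$$d(x,\gamma x)>1/m\qquad(x\in W,\ \gamma\in\Gamma\setminus\{1\}). \tag{4}$$
Fix $r=r(S)>0$ with $2r<\ell_0$ and $8r\le1/m$. All balls are open, and $v(t)$ denotes the volume of a ball of radius $t$ in $S$.

Let $P$ be a maximal subset of $\Gamma\backslash W\subset M$ whose points are at mutual distance at least $r$. Let $U$ be the union of the balls $B(p,2r)$, $p\in P$, and let $\mathcal N$ be the nerve of this family.

**Step 1: the size of $\mathcal N$.** The balls $B(p,r/2)$ are disjoint, and they are embedded by (4). Hence
$$|P|\le\operatorname{vol}(M)/v(r/2).$$
If $p'$ is adjacent to $p$ in $\mathcal N$, then $B(p',r/2)\subset B(p,9r/2)$. So every degree is at most $v(9r/2)/v(r/2)-1$. This is less than $9^D$ if $r$ is chosen small enough.

**Step 2: $\mathcal N\simeq U$.** Suppose the balls centred at $p_0,\dots,p_k$ have a common point. Lift them to balls $\tilde B_i=B(\tilde p_i,2r)\subset S$ with a common point. If $\gamma\tilde B_i$ meets $\tilde B_0$, then $d(\tilde p_i,\gamma\tilde p_i)<8r$, so $\gamma=1$ by (4). The intersection of the balls in $M$ is therefore homeomorphic to the convex set $\bigcap\tilde B_i$, and is contractible. The nerve theorem [Ha, Corollary 4G.3] gives $\mathcal N\simeq U$.

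**Step 3: $U\simeq M$.** Let $\tilde P$ and $\tilde U$ be the preimages of $P$ and $U$ in $S$. By maximality of $P$, the set $\tilde U$ contains the $r$-neighbourhood of $W$.

We claim that no trajectory $x_t$ leaves $\tilde U$. Otherwise, let $\tau$ be its first exit time. Since $\tilde P$ is locally finite, there is a single $p\in\tilde P$ with $d(x_t,p)<2r$ for a sequence of times $t\uparrow\tau$. Then $d(x_\tau,p)=2r$, and the derivative of $d(x_t,p)$ at $t=\tau$ is non-negative. But $d(x_\tau,W)\ge r$, since $x_\tau\notin\tilde U$. This contradicts Lemma 4 with $\ell=2r$.

So the retraction of Lemma 3 deforms both $M$ and $U$ onto $\Gamma\backslash W$. Hence $M\simeq\Gamma\backslash W\simeq U\simeq\mathcal N$. ∎

## 4. Complement: reducible lattices with cocompact factors

The same flow handles this remaining case. The only change is that the radii of the balls vary, as in [FHR].

Write $S=S_0\times S_1\times\dots\times S_k$, where $S_1,\dots,S_k$ carry the cocompact irreducible factors of $\Gamma$ and $S_0$ carries all the others. There are finitely many such decompositions of $S$, so all constants below depend only on $S$. The group $\Gamma$ preserves the factor $S_0$ and permutes the others.

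Put $\Gamma^\circ=\Gamma\cap G^\circ$ and $q=[G:G^\circ]$. Let $\Delta_0$ be the image of $\Gamma$ in $\operatorname{Isom}(S_0)$. For $i\ge1$, let $\Delta_i$ be the image of $\Gamma^\circ$ in $\operatorname{Isom}(S_i)^\circ$. These are arithmetic lattices, possibly with torsion.

**The flow.** Apply Lemmas 1–5 to $\Delta_0$, obtaining $W_0\subset S_0$ and constants $\ell_0,m$. Pull the functions $h_X$ and $F$ back to $S$, and put $W=W_0\times S_1\times\dots\times S_k$. The bounds (1) and (3) persist, so Lemmas 3 and 4 hold on $S$ with the same proofs.

**The quoted estimates.** For $i\ge1$ and $y\in S_i$, let
$$s_i(y)=\min\bigl(\{1\}\cup\{d(y,\delta y):\delta\in\Delta_i\text{ has infinite order}\}\bigr).$$
Let $\nu_i$ be the degree of the adjoint trace field of $\Delta_i$. There is $b=b(S)>0$ for which the following hold, whether or not $\Delta_i$ has torsion.

* Everywhere, $s_i\ge b\,(\log(2\nu_i))^{-3}$. This is a consequence of Dobrowolski's bound on Mahler measures [FHR, Propositions 2.2 and 2.3].
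* The set $\{s_i<b\}$ occupies a fraction at most $e^{-b\nu_i}$ of the volume of $\Delta_i\backslash S_i$ [FHR, Theorem D].

The mean of $s_i^{-D}$ over $\Delta_i\backslash S_i$ is therefore at most
$$b^{-D}\bigl(1+(\log(2\nu_i))^{3D}e^{-b\nu_i}\bigr),$$
which is bounded independently of $\nu_i$.

The function $s(x)=\min_{i\ge1}s_i(x_i)$ on $S$ is $\Gamma$-invariant and $2$-Lipschitz. The projection $\Gamma^\circ\backslash S\to\Delta_i\backslash S_i$ preserves normalized volume, by uniqueness of the invariant probability measure on $\Delta_i\backslash\operatorname{Isom}(S_i)^\circ$. Since $s^{-D}\le\sum s_i^{-D}$, we obtain
$$\int_Ms^{-D}\le C(S)\operatorname{vol}(M). \tag{5}$$

**Injectivity radius.** In place of (4) we have
$$d(x,\gamma x)\ge s(x)/(mq)\qquad(x\in W,\ \gamma\in\Gamma\setminus\{1\}). \tag{6}$$
This is clear if $d(x,\gamma x)>1/m$. Otherwise Lemma 5 gives $1\le j\le m$ such that $\gamma^j$ acts trivially on $S_0$. Then $\gamma^{jq}\in\Gamma^\circ$ has infinite order on some $S_i$ with $i\ge1$, so $s(x)\le jq\,d(x,\gamma x)$.

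**The cover.** Let $\rho=\kappa s$, where $\kappa=\min\{1/400,\ \ell_0/4,\ 1/(20mq)\}$. Then
$$0.9\,\rho(p)\le\rho(y)\le1.1\,\rho(p)\qquad\text{whenever }d(p,y)\le20\rho(p). \tag{7}$$
Choose a maximal set $P\subset\Gamma\backslash W$ such that $d(p,p')\ge\min(\rho(p),\rho(p'))$ for distinct $p,p'\in P$. Let $U$ be the union, and $\mathcal N$ the nerve, of the balls $B(p,3\rho(p))$. These balls cover $\Gamma\backslash W$. By (7), when two of them meet, the smaller radius is at least $0.9$ times the larger. We check the three steps.

*Step 1.* The balls $B(p,\rho(p)/3)$ are disjoint, and they are embedded by (6). By (7), each contributes at least a positive constant to $\int_Ms^{-D}$. So (5) gives $|P|\le\alpha\operatorname{vol}(M)$. For the neighbours of $p$, these disjoint balls have radius at least $0.3\rho(p)$ and lie in $B(p,7\rho(p))$. The degrees are thus at most $\sup_{0<t\le1}v(7t)/v(0.3t)<\infty$.

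*Step 2.* If $\gamma\tilde B_i$ meets $\tilde B_0$, then now $d(\tilde p_i,\gamma\tilde p_i)<20\rho(p_i)$. So $\gamma=1$ by (6), and $\mathcal N\simeq U$ as before.

*Step 3.* At a first exit point $x\notin\tilde U$ we obtain, as before, a point $p\in\tilde P$ with $\ell=d(x,p)=3\rho(p)$ whose distance has non-negative derivative along the flow. To contradict Lemma 4, it suffices to show that $d(x,W)\ge\ell/2$.

Suppose that $y\in W$ and $d(x,y)<1.5\rho(p)$. By maximality, there is $p'\in\tilde P$ with $d(y,p')<\min(\rho(y),\rho(p'))$. By (7), $d(p,p')<6\rho(p)$, and hence $\rho(p')\ge0.9\rho(p)$. Then
$$d(x,p')<1.5\rho(p)+\rho(p')<3\rho(p'),$$
which contradicts $x\notin\tilde U$.

Thus $M\simeq U\simeq\mathcal N$, and the Theorem holds in all cases. ∎
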